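# One mutation suffices for relative Grassmann flips

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rampazzo, extending work of Leung and Xie, proved that a flip whose exceptional divisor is a flag bundle $\mathrm{Fl}(1,2,V)$ induces an embedding of derived categories. We give a one-page proof. The embedding is the pull–push functor corrected by a single mutation, and the only computation is a direct image along a $\mathbb P^1$-bundle. The same proof gives Rampazzo's embedding for the associated pairs of zero loci. In both cases we also decompose the orthogonal complement.

## 1. Introduction

We work over $\mathbb C$. We write $D(X)$ for the bounded derived category of coherent sheaves on $X$, and all functors are derived.

Let $V$ be a vector bundle of rank $N\ge 3$ on a smooth connected projective variety $B$. Put
$$Z_k=\mathrm{Gr}(k,V)\quad(k=1,2),\qquad E=\mathrm{Fl}(1,2,V),$$
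with projections $p_k:E\to Z_k$, $r_k:Z_k\to B$ and $\tau:E\to B$. Thus $p_1$ is a $\mathbb P^{N-2}$-bundle and $p_2$ is a $\mathbb P^1$-bundle. Let $U_1\subset U\subset\tau^*V$ be the tautological flag, and set
$$\mathcal O(a,b)=U_1^{-a}\otimes(\det U)^{-b}.$$
For line bundles on $E$, the symbol $\equiv$ means isomorphism up to a pullback from $B$.

A *Grassmann flip* $X_1\dashrightarrow X_2$ is given by smooth projective varieties $X_k$ and embeddings $i_k:Z_k\hookrightarrow X_k$ with a common blow-up $\pi_k:Y\to X_k$, whose exceptional divisor is $j:E\hookrightarrow Y$, with $\pi_kj=i_kp_k$. Then $\pi_2^*K_{X_2}=\pi_1^*K_{X_1}+(N-3)E$. The DK conjecture of Bondal–Orlov and Kawamata [BO, Kaw] therefore predicts an embedding $D(X_1)\hookrightarrow D(X_2)$.

**Theorem 1.** *For a Grassmann flip, let $\mathbb L_{\mathcal A}$ be the left mutation through $\mathcal A=j_*(\det U\otimes\tau^*D(B))$. Then*
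$$\Phi=\pi_{2*}\circ\mathbb L_{\mathcal A}\circ\pi_1^*:D(X_1)\longrightarrow D(X_2)$$
*is fully faithful. For $N=3$ it is an equivalence.*

**Theorem 2.** *Let $s$ be a section of a line bundle $L\equiv\mathcal O(1,1)$. Suppose that the zero schemes $Y\subset E$ of $s$ and $X_k\subset Z_k$ of $p_{k*}s$ are smooth of the expected codimension. Then there is a fully faithful functor $\Phi:D(X_1)\to D(X_2)$, again given by one mutation. For $N=3$ it is an equivalence.*

By Bertini's theorem, this hypothesis holds for general $s$ when $L$, and hence each $p_{k*}L$, is globally generated.

**Theorem 3.** *In both situations there is a semiorthogonal decomposition*
$$D(X_2)=\langle\Phi D(X_1),\mathcal F_1,\dots,\mathcal F_{N(N-3)/2}\rangle,\qquad\mathcal F_i\simeq D(B).$$

### Previous results

The case $N=3$ is a Mukai flop. Kawamata [Kaw] and Namikawa [Nam] proved derived equivalence for Mukai flops, and showed that the uncorrected functor $\pi_{2*}\pi_1^*$ does not give it. Morimura [Mor] gave a proof by mutations.

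For $N\ge4$ and $B$ a point, Leung and Xie [LX] constructed an embedding for the flip. Also over a point, Fatighenti, Kapustka, Mongardi and Rampazzo [FKMR] constructed one for the zero loci, using window categories and matrix factorizations.

Rampazzo [Ram, Theorems 1.2 and 1.3] obtained both embeddings over an arbitrary base. He also decomposed the complement for the zero loci [Ram, Propositions 3.5 and 3.6]. The proofs in [LX] and [Ram] use Kuznetsov's Lefschetz collection on $\mathrm{Gr}(2,N)$, the Borel–Weil–Bott theorem, and a "chess game" of mutations whose length grows with $N$. They treat even and odd $N$ separately.

### What is new

The existence of the embeddings is due to these authors. What is new here is the formula for $\Phi$ and the proof.

Our proof of Theorems 1 and 2 starts from the same decompositions of Orlov. Beyond these, it needs only Serre duality, the standard triangle for a divisor, and the cohomology of line bundles on $\mathbb P^1$. It uses no exceptional collection on $\mathrm{Gr}(2,N)$, no Borel–Weil–Bott theorem, no induction and no parity distinction. The base $B$ requires no extra argument.

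The proof of Theorem 1 is Section 3. Section 4 checks that it applies unchanged to Theorem 2. Section 5 proves Theorem 3 and is not needed for the embeddings.

We borrow three ideas. Testing full faithfulness on the cone of an adjunction map is the method of Bondal and Orlov for standard flips [BO]. Comparing two decompositions of $D(Y)$ by mutations follows Kuznetsov [Kuz], Ueda [Ued] and Morimura [Mor]. The filtration (2) below is also used in [LX] and [Ram].

## 2. Standard facts

### Mutations

We use two rules from [BK]. In a semiorthogonal decomposition there are no morphisms from right to left.

**(M1)** Let $\langle\mathcal A,\mathcal D\rangle$ be a semiorthogonal pair of admissible subcategories of $D(Y)$. Let $\alpha$ be the inclusion of $\mathcal A$, with right adjoint $\alpha^R$. Then $\mathbb L_{\mathcal A}F=\mathrm{Cone}(\alpha\alpha^RF\to F)$ is fully faithful on $\mathcal D$, and $\langle\mathcal A,\mathcal D\rangle=\langle\mathbb L_{\mathcal A}\mathcal D,\mathcal A\rangle$. Right mutations are defined dually.

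**(M2)** If $D(Y)=\langle\mathcal B,\mathcal C\rangle$, then $D(Y)=\langle\mathcal C,\mathcal B\otimes\omega_Y^{-1}\rangle$, by Serre duality.

### The flag bundle

Every line bundle on $E$ is $\equiv\mathcal O(a,b)$, where $a$ is its degree on the fibres of $p_2$ and $b$ is its degree on lines in the fibres of $p_1$. We have $\omega_{p_2}=\mathcal O(-2,1)$ and $\omega_E\equiv\mathcal O(-2,1-N)$.

We regard $U$ and $\mathcal O(0,b)$ also as bundles on $Z_2$. Since $p_2$ is the bundle of lines in $U$,
$$p_{2*}\mathcal O(a,b)=\begin{cases}S^aU^\vee(0,b)&a\ge0,\\ 0&a=-1,\\ S^{-a-2}U(0,b-1)[-1]&a\le-2.\end{cases}\tag{1}$$
Also $U=U^\vee(0,-1)$, and the sequence $0\to\mathcal O(-1,1)\to U^\vee\to\mathcal O(1,0)\to0$ shows that
$$S^mU^\vee\text{ has a filtration with factors }\mathcal O(m-2i,i),\quad 0\le i\le m.\tag{2}$$

The subcategory of $D(E)$ *generated over $B$* by bundles $W_i$ is the triangulated subcategory generated by all $W_i\otimes\tau^*M$ with $M\in D(B)$. By the projective bundle formula [Or1], any $N$ consecutive bundles $\mathcal O(a,0)$ generate $p_1^*D(Z_1)$ over $B$, and they give a semiorthogonal decomposition of it.

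### The blow-up

For a Grassmann flip put
$$J=j_*,\qquad\phi_k=\pi_k^*,\qquad L=\mathcal O_Y(-E)|_E.$$
The bundle $L$ restricts to $\mathcal O(1)$ on the fibres of both $p_1$ and $p_2$, so $L\equiv\mathcal O(1,1)$. Write $J^L=j^*$ for the left adjoint of $J$, and $\rho=\pi_{2*}$ for the right adjoint of $\phi_2$. Set
$$\mathcal D_k=\phi_kD(X_k),\qquad\mathcal R_b=J\big(p_1^*D(Z_1)\otimes\mathcal O(0,b)\big),\qquad\kappa(T)=J\big(p_2^*T\otimes\mathcal O(-1,0)\big).$$

We use only the following four properties.

**(F1)** The functors $\phi_k$, the functor $\kappa$, and the functors defining the $\mathcal R_b$ are fully faithful, and
$$D(Y)=\langle\mathcal R_{2-N},\dots,\mathcal R_{-1},\mathcal D_1\rangle=\langle\kappa D(Z_2),\mathcal D_2\rangle.$$

**(F2)** We have $JA\otimes\omega_Y=J(A\otimes\omega_E\otimes L)$, where $\omega_E\otimes L\equiv\mathcal O(-1,2-N)$.

**(F3)** The cone of the counit $J^LJA\to A$ is a shift of $A\otimes L$.

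**(F4)** We have $J^L\mathcal D_1\subset p_1^*D(Z_1)$.

Here (F1) is Orlov's blow-up formula [Or1], [Huy, Proposition 11.18], and (F2) is the adjunction formula. Property (F3) is the standard triangle for a divisor [Huy, Corollary 11.4]. Property (F4) holds because $\pi_1j=i_1p_1$.

For a bundle $W$ on $E$, let $[W]\subset D(Y)$ be the triangulated subcategory generated by all $J(W\otimes\tau^*M)$. Abbreviate $[\mathcal O(a,b)]$ to $[a,b]$. Then $\mathcal A=[0,-1]$, and for every $a$,
$$\mathcal R_b=\langle[a,b],[a+1,b],\dots,[a+N-1,b]\rangle.$$

## 3. Proof of Theorem 1

Since $\mathcal A\subset\mathcal R_{-1}$, the functor $\mathbb L_{\mathcal A}\phi_1$ is an equivalence from $D(X_1)$ onto $\mathcal W:=\mathbb L_{\mathcal A}\mathcal D_1$. We must show that $\rho$ is fully faithful on $\mathcal W$.

**Step 1: the left orthogonal of $\mathcal W$.** By (F1) and (M1),
$$D(Y)=\langle\mathcal R_{2-N},\dots,\mathcal R_{-2},\ [1-N,-1],\dots,[-1,-1],\ \mathcal W,\ [0,-1]\rangle.$$
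Use (M2) to move everything to the left of $\mathcal W$ to the right end. By (F2) this twists by $\mathcal O(1,N-2)$, so
$$D(Y)=\langle\mathcal W,\ [0,-1],\ \mathcal R_0,\dots,\mathcal R_{N-4},\ [2-N,N-3],\dots,[0,N-3]\rangle.\tag{3}$$

**Step 2: full faithfulness for $N\ge4$.** Let $F,F'\in\mathcal W$, and let $\kappa^L$ be the left adjoint of $\kappa$. The second decomposition in (F1) gives a triangle
$$\phi_2\rho F\longrightarrow F\longrightarrow\kappa\kappa^LF.$$
Since $\mathrm{Hom}(\phi_2\rho F,F')=\mathrm{Hom}(\rho F,\rho F')$, it suffices to prove that $\kappa\kappa^LF\in{}^\perp\mathcal W$.

The left adjoint of $p_2^*$ is $p_{2*}(-\otimes\mathcal O(-2,1))[1]$. Hence $\kappa\kappa^LF=J\theta(J^LF)$, where
$$\theta(A)=p_2^*p_{2*}\big(A(-1,1)\big)\otimes\mathcal O(-1,0)[1].$$
The functor $\theta$ commutes with tensoring by pullbacks from $B$.

Now $F\in\langle\mathcal A,\mathcal D_1\rangle$, and $\mathcal O(0,-1)\otimes L\equiv\mathcal O(1,0)$ lies in $p_1^*D(Z_1)$. So by (F3) and (F4), $J^LF$ lies in the category generated over $B$ by $\mathcal O(0,-1)$ and the $N$ bundles $\mathcal O(a,0)$ with $-2\le a\le N-3$. Formulas (1) and (2) give:

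| $A$ | $\theta(A)$ | line bundle factors |
|---|---|---|
| $\mathcal O(0,-1)$ or $\mathcal O$ | $0$ | none |
| $\mathcal O(-2,0)$ | $U(-1,0)$ | $\mathcal O(-2,0),\ \mathcal O(0,-1)$ |
| $\mathcal O(-1,0)$ | $\mathcal O(-1,0)$ | $\mathcal O(-1,0)$ |
| $\mathcal O(a,0)$, $1\le a\le N-3$ | $S^{a-1}U^\vee(-1,1)[1]$ | $\mathcal O(a-2b,b)$, $1\le b\le a$ |

Each factor is $\mathcal O(0,-1)$, or has second index between $0$ and $N-4$, or is $\mathcal O(3-N,N-3)$. In each case the corresponding subcategory of $D(Y)$ lies to the right of $\mathcal W$ in (3). Hence $\kappa\kappa^LF\in{}^\perp\mathcal W$, as required.

**The flop case $N=3$.** Here (3) reads
$$D(Y)=\langle\mathcal W,[0,-1],[-1,0],[0,0]\rangle.$$
Replacing $V$ by $V^\vee$ exchanges the roles of $X_1$ and $X_2$, and exchanges $[a,b]$ with $[b,a]$. This preserves the set of the last three components, so also $\mathcal W=\mathbb L_{[-1,0]}\mathcal D_2$. Since $\rho$ kills $[-1,0]\subset\kappa D(Z_2)$, we have $\rho\,\mathbb L_{[-1,0]}\phi_2\cong\mathrm{id}$. Thus $\rho:\mathcal W\to D(X_2)$ is an equivalence. ∎

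**Remark.** The correction to the pull–push functor is explicit. Write $L=\mathcal O(1,1)\otimes\tau^*\ell$. Since $j^!=j^*(-)\otimes L^{-1}[-1]$, the right adjoint of $M\mapsto j_*(\det U\otimes\tau^*M)$ sends $\pi_1^*G$ to $M_G[-1]$, where
$$M_G=\ell^{-1}\otimes r_{1*}(U_1\otimes i_1^*G).$$
So for $G\in D(X_1)$ there is a triangle
$$\pi_{2*}\pi_1^*G\longrightarrow\Phi G\longrightarrow i_{2*}(\det U\otimes r_2^*M_G).$$

## 4. Proof of Theorem 2

Let $\iota:Y\hookrightarrow E$ be the inclusion, and now put $J=\iota^*$. We have $p_k^{-1}(X_k)\subset Y$. Let $\psi_k:D(X_k)\to D(Y)$ be pullback to $p_k^{-1}(X_k)$ followed by pushforward to $Y$.

Put $c_1=N-1$ and $c_2=2$. Orlov's "Cayley trick" [Or2, Proposition 2.10] states that $\psi_k$ and $Jp_k^*$ are fully faithful, and that
$$D(Y)=\langle\psi_kD(X_k),\ J(p_k^*D(Z_k)\otimes L),\dots,J(p_k^*D(Z_k)\otimes L^{c_k-1})\rangle.\tag{4}$$

Set $\phi_k=\psi_k(-)\otimes L^{-1}|_Y$. Define $J^L$, $\rho$, $\mathcal D_k$, $\mathcal R_b$, $\kappa$ and $[W]$ from $J$ and $\phi_k$ as before. The four properties hold again:

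- (F2) is the adjunction formula $\omega_Y=(\omega_E\otimes L)|_Y$.
- (F1) follows by twisting (4) by $L^{-1}$ and applying (M2) backwards to all components but the first.
- For (F3), duality gives $J^LF=(\iota_*F^\vee)^\vee=\iota_*F\otimes L[-1]$. The counit is dual to the restriction map $A^\vee\to\iota_*\iota^*A^\vee$, so its cone is $A\otimes L$.
- (F4) holds by flat base change: $J^L\phi_1G=\iota_*\psi_1G[-1]=p_1^*i_*G[-1]$, where $i:X_1\hookrightarrow Z_1$.

The proof of Theorem 1 used nothing else. It therefore proves Theorem 2 with $\Phi=\rho\circ\mathbb L_{[0,-1]}\circ\phi_1$. ∎

## 5. Proof of Theorem 3

We treat both situations together. The case $N=3$ is done, so let $N\ge4$. Call an admissible subcategory equivalent to $D(B)$ a *block*. Write
$$\Lambda_{x,y}=\mathcal O(x-y,y),\qquad\Sigma^{x,y}=S^{x-y}U^\vee(0,y)\quad\text{(the latter for }x\ge y).$$

In this section only, we use Kapranov's theorem [Kap] in its relative form [Sam]. For any integer $t$, the blocks $\Sigma^{x,y}\otimes r_2^*D(B)$ with $t\le y\le x\le t+N-2$, in lexicographic order, form a semiorthogonal decomposition of $D(Z_2)$.

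**Step 1: a copy of $D(X_2)$.** Take $t=2-N$, and write $D(Z_2)=\langle\mathcal T',\mathcal T\rangle$, where $\mathcal T$ consists of the blocks with $x=0$. Put $\mathcal W_2=\mathbb L_{\kappa\mathcal T}\mathcal D_2$. Since $\rho$ kills $\kappa\mathcal T$, it restricts to an equivalence $\mathcal W_2\to D(X_2)$. By (F1), (M1) and (M2),
$$D(Y)=\langle\mathcal W_2,\mathcal K\rangle,\qquad\mathcal K=\langle\kappa\mathcal T,\ \kappa\mathcal T'\otimes\omega_Y^{-1}\rangle.$$

By (1) we have $\theta(\mathcal O)=0$ and $\theta(\mathcal O(-m-1,0))=\Sigma^{0,-m}(-1,0)$ for $0\le m\le N-2$. So $\kappa\mathcal T$ is generated by $J\theta(p_1^*D(Z_1))$, and the table in Section 3 gives another set of generators for it. Using (F2) for $\mathcal T'$, we find that $\mathcal K$ is generated by the following $\binom N2$ blocks:
$$[U(-1,0)],\qquad[-1,0],\qquad[\Sigma^{x,1}(-1,0)]\ \ (1\le x\le N-3),\qquad[\Sigma^{x,y}]\ \ (0\le y\le x\le N-3).\tag{5}$$

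It now suffices to find a semiorthogonal decomposition of ${}^\perp\mathcal W$ into $N(N-2)$ blocks that include all those in (5). Indeed, we can then mutate the remaining
$$N(N-2)-\binom N2=\frac{N(N-3)}2$$
blocks to the left of those in (5). Together with $\mathcal W$, they decompose $\mathcal K^\perp=\mathcal W_2$. Applying $\rho$ gives the theorem.

**Step 2: a square of line bundles.** We first note that
$$\tau_*\Lambda_{x,y}=0\quad\text{if}\quad2-N\le y\le-1,\quad\text{or}\quad1-N\le x\le-2,\quad\text{or}\quad x=y-1.\tag{6}$$
In the first case $p_{1*}\Lambda_{x,y}=0$, and in the third $p_{2*}\Lambda_{x,y}=0$. The second case reduces to the first, since by (1) the objects $p_{2*}\Lambda_{x,y}$ and $p_{2*}\Lambda_{y-1,x+1}$ agree up to shift.

By (3), ${}^\perp\mathcal W$ is decomposed into $N(N-2)$ blocks. First comes $[0,-1]$. Then come the blocks $[\Lambda_{x,y}]$ with $0\le y\le N-3$ and $-2\le x\le N-3$, ordered by $y$ and then by $x$, with $(x,y)=(-2,N-3)$ omitted.

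The first three blocks are $[0,-1]$, $[-2,0]$ and $[-1,0]$. Replace the first two by the pair $[U(-1,0)],[0,-1]$. This pair generates the same category, by (2). It is semiorthogonal by (F3), because $\tau_*U(-1,1)=\tau_*U(-2,0)=0$ by (2) and (6).

Next, mutate the blocks with $x<0$ and $y\ge1$ to the right end. The blocks $[\Lambda_{x,y}]$ in the square $0\le x,y\le N-3$ are now consecutive. It remains to show that the category they generate is also decomposed, in some order, by the $(N-2)^2$ subcategories
$$[\Sigma^{x,y}]\ \ (0\le y\le x\le N-3),\qquad[\Sigma^{x,y}(-1,0)]\ \ (1\le y\le x\le N-3),\tag{7}$$
and that these are blocks.

**Step 3: the antidiagonals of the square.** Let $\mathcal Q_d\subset D(E)$ be generated over $B$ by the $\Lambda_{x,y}$ in the square with $x+y=d$.

Let $(u,v)$ be a difference of two points of the square, so that $|u|,|v|\le N-3$. By (6):

- If $u+v\le0$, then $u\le0$ or $v\le0$, so $\tau_*\Lambda_{u-2,v-1}=0$.
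- If $u+v<0$, then $v\le-1$, or $u\le-2$, or $(u,v)=(-1,0)$, so $\tau_*\Lambda_{u,v}=0$.

Since $L\equiv\Lambda_{2,1}$, property (F3) now shows that $J$ is fully faithful on each $\mathcal Q_d$, and that $\mathrm{Hom}(J\mathcal Q_d,J\mathcal Q_{d'})=0$ for $d>d'$. So we may work in $D(E)$, one antidiagonal at a time.

By (2), the factors of $\Sigma^{d-y,y}$ are the $\Lambda_{u,d-u}$ with $y\le u\le d-y$. Those of $\Sigma^{d-y,y+1}(-1,0)$ are the $\Lambda_{u,d-u}$ with $y\le u\le d-y-1$. Thus, on each antidiagonal, the bundles in (7) correspond to nested segments of lengths $1,2,3,\dots$, the last of which is the whole antidiagonal. Each segment adds one line bundle to the previous one, so these bundles generate $\mathcal Q_d$ over $B$.

Finally, these bundles define a semiorthogonal sequence of blocks in $D(E)$. This follows from Kapranov's theorem with $t=0$ and the projective bundle formula
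$$D(E)=\langle p_2^*D(Z_2)\otimes\mathcal O(-1,0),\ p_2^*D(Z_2)\rangle.$$
Applying $J$ gives the required decomposition by the blocks (7). ∎

**Remark.** For $N=2n+1$, the number $N(N-3)/2=2n^2-n-1$ agrees with [Ram, Proposition 3.6]. For $N=2n$ it is $2n^2-3n$, whereas the arXiv version of [Ram, Proposition 3.5] prints $2n^2-n$. Our value is the one forced by Euler characteristics, since (F1) gives $\chi(X_2)-\chi(X_1)=\big(N(N-2)-\binom N2\big)\chi(B)$.
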